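\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bT}{\bm{T}}
\newcommand{\hT}{\hat{\bm{T}}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fXf}{\mathfrak{X}_{\mathrm{f}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\convp}{\xrightarrow{\,p\,}}

\title{Rerooting multi-type branching trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stufler's quenched local limit theorems for
conditioned multi-type Galton--Watson trees seen from a random vertex. It rests
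on one exponential inequality for sums over fringe subtrees, which follows by
induction from the branching property and the bound $e^x\ge 1+x$.
\end{abstract}

\section{Introduction}

Aldous~\cite{Aldous} showed that a large critical Galton--Watson tree, seen from
a uniform vertex, resembles a tree with an infinite line of ancestors, called a
sin-tree. More general monotype results are given in \cite[Thm.~7.12]{Janson12}
and~\cite{Stufler19}. For finitely many types and bounded offspring, Dembo,
M\"orters and Sheffield~\cite{DMS} obtained a large deviation principle for the
empirical law of the fringe subtrees. Limits near the root are a separate
question, studied in~\cite{Stephenson} and recently simplified in~\cite{BS}.

Stufler \cite[Thms.~1--3]{Stufler} proved convergence to multi-type sin-trees for
countably many types and arbitrary conditioning events of subexponential
probability. His proof encodes the tree depth-first as a sequence of independent
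blocks. A given fringe subtree becomes a word whose occurrences cannot overlap.
Their expected number is estimated, McDiarmid's inequality is applied, and the
resulting bounds are summed over the length of the sequence. The limit theorems
are then assembled from the frequencies of individual trees.

Here we replace this argument by a single inequality, Lemma~\ref{le:exp}. It is
proved on the tree itself, so it needs no encoding, no concentration theorem and
no sum over sizes. It holds for every non-negative function of a fringe subtree,
so it bounds the frequency of any local event from below. Applying it to an event
and to its complement gives the limit, with no separate tightness argument. The
result is Theorem~\ref{te:main}, which covers three settings at once:
\begin{enumerate}
\item The random vertex has a fixed critical type \cite[Thm.~1]{Stufler}.
\item It has another type, which need not recur along the spine
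  \cite[Thm.~2 and Prop.~2]{Stufler}.
\item Its type lies in a prescribed, possibly infinite, set
  \cite[Thm.~3]{Stufler}. Here we need only an upper bound on the total number
  of such vertices, rather than the convergence of each type ratio.
\end{enumerate}

The limit objects and the identity~\eqref{eq:bias} are due to Stufler, following
Aldous. That a one-sided hypothesis suffices for a single type is
\cite[Prop.~2]{Stufler}. Exponential Markov bounds are also the basis of the
upper bound in~\cite{DMS}, and the damped mean in Lemma~\ref{le:exp} resembles a
quantity in the proof of Janson's lower tail inequality~\cite{Janson90}. We are
not aware of an earlier occurrence of Lemma~\ref{le:exp}. The proof of
Theorem~\ref{te:main} uses no result from these works.

\section*{Notation}

We write $\fL(X)$ for the law of $X$ and $\fL(X\mid Y)$ for its conditional law
given $Y$. Limits refer to $n\to\infty$, possibly along a subsequence. The arrow
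$\convp$ stands for convergence in probability, and $o_p(1)$ for a term that
tends to zero in probability. ``With high probability'' means with probability
tending to one.

\section{Basic definitions}

\subsection{Typed and marked trees}

All trees are locally finite plane trees whose vertices carry types from a
countable set $\fG$. For a tree $T$, let $\#T$ count all vertices, $\#_iT$ those
of type $i$, and $\#_{\fG_0}T$ those with type in $\fG_0\subset\fG$. The
\emph{fringe subtree} $f(T,v)$ consists of $v$ and its descendants. We write
$N_T(T')$ for the number of vertices $u$ of $T'$ with $f(T',u)=T$.

A \emph{marked tree} is a pair $(T,v)$ with $v\in T$. Its \emph{spine} consists
of $v$ and the ancestors of $v$. Let $f^{[h]}(T,v)$ be the fringe subtree at the
$h$th ancestor of $v$, marked at $v$. If $v$ has fewer than $h$ ancestors, we
keep the whole marked tree.

Let $\fXf$ be the countable set of finite marked trees. The space $\fX$ consists
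of these and of the marked trees with an infinite spine for which every
$f^{[h]}$ is finite. Its topology is generated by the sets
$\{f^{[h]}=T^\bullet\}$ with $h\ge0$ and $T^\bullet\in\fXf$.

\subsection{Quenched convergence}

Let $v_n$ be a random vertex of a random finite tree $\bT_n$, and let
$\bT^\bullet$ be a random element of $\fX$. \emph{Quenched convergence} means
that $\fL((\bT_n,v_n)\mid\bT_n)\convp\fL(\bT^\bullet)$ in the weak topology. It
holds as soon as
\begin{equation}\label{eq:quenched}
 \Prob\bigl(f^{[h]}(\bT_n,v_n)\in B\mid\bT_n\bigr)\convp
 \Prob\bigl(f^{[h]}(\bT^\bullet)\in B\bigr)
 \qquad\text{for all $h\ge0$ and $B\subset\fXf$.}
\end{equation}
This is the usual criterion. Every open set is a disjoint union of some of the
countably many generating sets, so the portmanteau theorem applies along
subsequences on which their probabilities converge almost surely.

\section{Rerooted multi-type Galton--Watson trees}

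Let $\bT$ be a multi-type Galton--Watson tree. Its root has an arbitrary random
type, and each vertex independently receives a finite ordered list of typed
children, with a law depending only on its own type. Let $\bT(i)$ be the version
with root type $i$. As in~\cite{Stufler}, we assume that $\bT$ is almost surely
finite and that each type occurs in it with positive probability. Every $\bT(i)$
is then almost surely finite as well.

Fix a type $\kappa$. Let $\bT_n$ be the tree $\bT$ conditioned on an event
$\cE_n$ of positive probability. The hypotheses of~\cite{Stufler} on these events
are that, for some deterministic sequence $s_n\to\infty$,
\begin{gather}
 e^{-\epsilon s_n}=o(\Prob(\cE_n))\qquad\text{for every $\epsilon>0$},
 \label{eq:A}\\
 \Prob(\#_\kappa\bT_n\ge s_n)\to1. \label{eq:B}
\end{gather}

\subsection{Fringe subtrees}

Let $g$ be any function from the finite trees with root type $\kappa$ to
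$[0,\infty)$. For a finite tree $T$ and $\theta>0$, put
\[
 G(T)=\sum_{u\in T\text{ of type }\kappa}g(f(T,u)),
 \qquad
 c_\theta=\E\bigl[g(\bT(\kappa))\,e^{-\theta G(\bT(\kappa))}\bigr].
\]
The constant $c_\theta$ is finite, because $g\le G$ and $xe^{-\theta x}$ is
bounded on $[0,\infty)$.

\begin{lemma}\label{le:exp}
For every $\theta>0$,
\[
 \E\bigl[\exp\bigl(\theta(c_\theta\,\#_\kappa\bT-G(\bT))\bigr)\bigr]\le1.
\]
\end{lemma}

\begin{proof}
Let $Z_m(T)$ be the product of $\exp(\theta c_\theta-\theta g(f(T,u)))$ over the
type $\kappa$ vertices $u\in T$ of height less than $m$. By Fatou's lemma it
suffices to show that $\E[Z_m(\bT(i))]\le1$ for all $m$ and all types $i$. We use
induction on $m$, starting from $Z_0=1$.

Let $U$ be the product of the values of $Z_m$ at the fringe subtrees of the
children of the root of $\bT(i)$. Given the types of the children, these subtrees
are independent Galton--Watson trees, so $\E[U]\le1$ by the induction hypothesis.
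If $i\ne\kappa$, then $Z_{m+1}(\bT(i))=U$ and we are done.

If $i=\kappa$, write $g$ and $G$ for their values at $\bT(\kappa)$, and set
$W=e^{-\theta g}U$. Then $W\ge e^{-\theta G}$, since $c_\theta$ and all terms of
$G$ are non-negative. Hence
\[
 1\ge\E[U]=\E[e^{\theta g}W]\ge\E[W]+\theta\,\E[gW]\ge\E[W]+\theta c_\theta,
\]
and therefore
$\E[Z_{m+1}(\bT(\kappa))]=e^{\theta c_\theta}\E[W]
\le e^{\theta c_\theta}(1-\theta c_\theta)\le1$.
\end{proof}

\begin{lemma}\label{le:lower}
Assume \eqref{eq:A} and \eqref{eq:B}. If $\E[g(\bT(\kappa))]<\infty$, then
\begin{equation}\label{eq:lower}
 \frac{G(\bT_n)}{\#_\kappa\bT_n}\ge\E[g(\bT(\kappa))]-o_p(1).
\end{equation}
In particular, for every finite tree $T$ with root type $\kappa$,
\begin{equation}\label{eq:fringe}
 \frac{N_T(\bT_n)}{\#_\kappa\bT_n}\convp\Prob(\bT(\kappa)=T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon>0$. Since $\bT(\kappa)$ is finite, monotone convergence gives a
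$\theta>0$ with $c_\theta\ge\E[g(\bT(\kappa))]-\epsilon$. By Lemma~\ref{le:exp},
Markov's inequality and \eqref{eq:A},
\begin{equation}\label{eq:markov}
 \Prob\bigl(G(\bT_n)\le c_\theta\,\#_\kappa\bT_n-\epsilon s_n\bigr)
 \le\frac{e^{-\theta\epsilon s_n}}{\Prob(\cE_n)}\to0.
\end{equation}
By \eqref{eq:B}, the ratio in \eqref{eq:lower} is thus at least
$\E[g(\bT(\kappa))]-2\epsilon$ with high probability. For \eqref{eq:fringe},
apply \eqref{eq:lower} to $g=\mathbf{1}_{\{T\}}$ and to $g=1-\mathbf{1}_{\{T\}}$.
\end{proof}

\subsection{Multi-type sin-trees}

We recall the limit objects of~\cite{Stufler}. Let $\bT^\kappa$ be obtained from
$\bT(\kappa)$ by deleting all strict descendants of the non-root vertices of type
$\kappa$. We call trees of this form \emph{blocks}. From now on we assume that
$\kappa$ is critical:
\begin{equation}\label{eq:crit}
 \E[\#_\kappa\bT^\kappa]=2.
\end{equation}
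Set $p(\kappa)=1$, and $p(\gamma)=\E[\#_\gamma\bT^\kappa]$ for $\gamma\ne\kappa$.
Define random marked blocks by
\begin{align*}
 \Prob(\hT^\kappa=(T,u))&=\Prob(\bT^\kappa=T)
   &&\text{for non-root $u$ of type $\kappa$},\\
 \Prob(\hT^{\kappa,\gamma}=(T,u))&=\Prob(\bT^\kappa=T)/p(\gamma)
   &&\text{for $u$ of type $\gamma\ne\kappa$},
\end{align*}
the latter when $0<p(\gamma)<\infty$. Let $\hT^{\kappa,\kappa}$ be $\bT^\kappa$
marked at its root.

Take a copy $\bm B_0$ of $\hT^{\kappa,\gamma}$ and copies $\bm B_1,\bm B_2,\ldots$
of $\hT^\kappa$, all independent. For each $j\ge0$, identify the root of
$\bm B_j$ with the marked leaf of $\bm B_{j+1}$. Replace every remaining non-root
type $\kappa$ vertex of these blocks by an independent copy of $\bT(\kappa)$. The
result, marked at the mark of $\bm B_0$, is the sin-tree $\hT(\kappa,\gamma)$.
We abbreviate $\hT(\kappa)=\hT(\kappa,\kappa)$.

Now fix a non-empty set $\fG_0\subset\fG$ such that
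\begin{equation}\label{eq:G0}
 p(\gamma)>0\quad\text{for all $\gamma\in\fG_0$},
 \qquad\text{and}\qquad
 p:=\sum_{\gamma\in\fG_0}p(\gamma)<\infty.
\end{equation}
Let $\eta$ be an independent type from $\fG_0$ with
$\Prob(\eta=\gamma)=p(\gamma)/p$, and put $\hT=\hT(\kappa,\eta)$.

Let $f^{\kappa,[h]}$ return the marked fringe subtree at the $(h+1)$st type
$\kappa$ vertex of the spine, if there is one. The count starts at the mark and
includes it. In $\hT$ this vertex is the root of $\bm B_h$. So
$f^{\kappa,[h]}(\hT)$ lies in the set $\cA_h$ of all $(T,v)\in\fXf$ such that the
root has type $\kappa$, the type of $v$ lies in $\fG_0$, and the spine has
exactly $h+1$ vertices of type $\kappa$. Its law is
\begin{equation}\label{eq:bias}
 \Prob\bigl(f^{\kappa,[h]}(\hT)=(T,v)\bigr)=\frac{\Prob(\bT(\kappa)=T)}{p},
 \qquad (T,v)\in\cA_h.
\end{equation}
To see this, cut $T$ at its type $\kappa$ vertices. Then $\Prob(\bT(\kappa)=T)$
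is the product of $\Prob(\bT^\kappa=b)$ over the resulting blocks $b$. The event
on the left prescribes the type $\eta=\gamma$ of $v$, the marked blocks
$\bm B_0,\ldots,\bm B_h$, and the trees attached to them. Its probability is the
same product, times $1/p(\gamma)$ from $\bm B_0$ and $p(\gamma)/p$ from $\eta$.

\subsection{Single types and mixtures of types}

For $(T,v)\in\cA_h$, let $N_{(T,v)}(\bT_n)$ be the number of vertices $w$ with
$f^{\kappa,[h]}(\bT_n,w)=(T,v)$. Let $v_n$ be uniform among the vertices of
$\bT_n$ with type in $\fG_0$, and arbitrary if there are none.

\begin{theorem}\label{te:main}
Assume \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:crit} and \eqref{eq:G0}. For all
$h\ge0$ and $(T,v)\in\cA_h$,
\begin{equation}\label{eq:counts}
 \frac{N_{(T,v)}(\bT_n)}{p\,\#_\kappa\bT_n}\convp
 \Prob\bigl(f^{\kappa,[h]}(\hT(\kappa,\eta))=(T,v)\bigr).
\end{equation}
If in addition
\begin{equation}\label{eq:upper}
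 \frac{\#_{\fG_0}\bT_n}{\#_\kappa\bT_n}\le p+o_p(1),
\end{equation}
then
\begin{equation}\label{eq:main}
 \fL\bigl((\bT_n,v_n)\mid\bT_n\bigr)\convp\fL\bigl(\hT(\kappa,\eta)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Each fringe copy of $T$ has exactly one vertex in position $v$, so
$N_{(T,v)}=N_T$. Thus \eqref{eq:counts} follows from \eqref{eq:fringe} and
\eqref{eq:bias}.

For \eqref{eq:main}, fix $h\ge0$. Given $B\subset\fXf$, put
$\nu(B)=\Prob(f^{[h]}(\hT)\in B)$, and let $M_n(B)$ count the vertices $v$ of
$\bT_n$ with type in $\fG_0$ and $f^{[h]}(\bT_n,v)\in B$. We apply
Lemma~\ref{le:lower} to
\[
 g(T)=\bigl|\{v\in T:\ (T,v)\in\cA_h,\ f^{[h]}(T,v)\in B\}\bigr|.
\]
A spine with $h+1$ vertices of type $\kappa$ has at least $h$ edges. Hence
$f^{[h]}\circ f^{\kappa,[h]}=f^{[h]}$ wherever $f^{\kappa,[h]}$ is defined. This
has two consequences. First, summing \eqref{eq:bias} gives
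$\E[g(\bT(\kappa))]=p\,\nu(B)$. Second, $G(\bT_n)\le M_n(B)$: a vertex $v$ can
contribute to $g(f(\bT_n,u))$ only if $u$ is the $(h+1)$st type $\kappa$ vertex
of its spine, and then only if $v$ is counted by $M_n(B)$. Therefore
\[
 \frac{M_n(B)}{\#_\kappa\bT_n}\ge p\,\nu(B)-o_p(1).
\]
The same bound holds for $B^c=\fXf\setminus B$. The two lower bounds add up to
$p-o_p(1)$, while the two left-hand sides add up to
$\#_{\fG_0}\bT_n/\#_\kappa\bT_n\le p+o_p(1)$. So both bounds are equalities up to
$o_p(1)$, and
\[
 \frac{M_n(B)}{\#_{\fG_0}\bT_n}=\frac{M_n(B)}{M_n(B)+M_n(B^c)}\convp\nu(B).
\]
This is \eqref{eq:quenched}.
\end{proof}

For $\fG_0=\{\kappa\}$, conditions \eqref{eq:G0} and \eqref{eq:upper} hold
trivially, and we obtain \cite[Thm.~1]{Stufler}. The choice $\fG_0=\{\gamma\}$
gives \cite[Thm.~2 and Prop.~2]{Stufler}. The hypotheses of
\cite[Thm.~3]{Stufler} include \eqref{eq:G0} and
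$\#_{\fG_0}\bT_n/\#_\kappa\bT_n\convp p$, so that theorem follows too.

\begin{remark}
Lemma~\ref{le:exp} also gives an explicit bound that does not involve the size of
the pattern. For $g=\mathbf{1}_{\{T\}}$ and $q=\Prob(\bT(\kappa)=T)$ we have
$c_\theta=qe^{-\theta}\ge q(1-\theta)$. Taking $\theta=\delta/2$ yields, for
$0<\delta<1$ and $s\ge0$,
\[
 \Prob\bigl(N_T(\bT)\le(1-\delta)q\,\#_\kappa\bT,\ \#_\kappa\bT\ge s\bigr)
 \le e^{-\delta^2qs/4}.
\]
\end{remark}

\section{Applications}

The applications in \cite[Sec.~4]{Stufler} consist in checking the hypotheses of
the general theorems for particular models. We do not repeat these checks, which
for sesqui-type trees involve a local limit theorem. We only note that in the
irreducible case Lemma~\ref{le:exp} also determines the proportions of the types.

Let $\fG$ be finite, and let $m_{ij}$ be the mean number of type $j$ children of
a type $i$ vertex. Suppose that $\bm M=(m_{ij})$ is finite and irreducible with
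spectral radius $1$. Let $\bm a$ and $\bm b$ be its positive left and right
eigenvectors for the eigenvalue $1$, with $\sum_ia_i=1$. In this setting
\eqref{eq:crit} holds for every type $\kappa$, by \cite[Prop.~4(i)]{Miermont}.

\begin{corollary}\label{co:irr}
Assume \eqref{eq:A} and $\Prob(\#\bT_n\ge s_n)\to1$. Then
$\#_i\bT_n/\#\bT_n\convp a_i$ for every type $i$. Moreover, for every non-empty
$\fG_0\subset\fG$,
\[
 \fL\bigl((\bT_n,v_n)\mid\bT_n\bigr)\convp\fL\bigl(\hT(\eta')\bigr),
\]
where $\eta'$ is an independent type from $\fG_0$ with $\Prob(\eta'=i)$
proportional to $a_i$.
\end{corollary}

\begin{proof}
The bound \eqref{eq:markov} uses only \eqref{eq:A}. Apply it with $\kappa=i$ and
with $g$ the number of type $j$ children of the root. With high probability, at
least $(m_{ij}-\epsilon)\#_i\bT_n-\epsilon s_n$ vertices have type $j$ and a
parent of type $i$. Summing over $i$ shows that the row vector
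$\bm x_n=(\#_i\bT_n/\#\bT_n)_i$ satisfies $\bm x_n\ge\bm x_n\bm M-o_p(1)$
coordinatewise. Any subsequential limit in law $\bm x$ thus satisfies
$\bm x\ge\bm x\bm M$ almost surely. Since $(\bm x-\bm x\bm M)\bm b=0$, equality
holds, and $\bm x=\bm a$ by the Perron--Frobenius theorem. By compactness of the
simplex, $\bm x_n\convp\bm a$.

Consequently \eqref{eq:A} and \eqref{eq:B} hold for each $\kappa$, with
$a_\kappa s_n/2$ in place of $s_n$. Apply Theorem~\ref{te:main} to each singleton
$\{\kappa\}\subset\fG_0$, and average with the weights
$\#_\kappa\bT_n/\#_{\fG_0}\bT_n$.
\end{proof}

For example, take a fixed root type and $\cE_n=\{\sum_i\omega_i\#_i\bT=n\}$, with
non-negative integer weights $\omega_i$ that are not all zero. If the offspring
laws have some finite exponential moment, then $\Prob(\cE_n)$ has order
$n^{-3/2}$ along the admissible $n$, by \cite[Sec.~4.3]{Stephenson}.
Corollary~\ref{co:irr} with $s_n=n/\max_i\omega_i$ then gives the convergence in
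\cite[Thm.~6]{Stufler}. For $\cE_n=\{\#\bT=n\}$ finite second moments suffice,
since they imply $\log\Prob(\cE_n)=o(n)$ along the admissible $n$, by
\cite[Lem.~3.1]{DMS}.

Finally, suppose that we condition on a population vector $\bm k(n)$ with
$\|\bm k(n)\|_1\to\infty$, as in \cite[Thm.~7]{Stufler}. The corollary shows that
\eqref{eq:A} can hold with $s_n=\|\bm k(n)\|_1$ only if
$\bm k(n)/\|\bm k(n)\|_1\to\bm a$. The general theorems therefore apply to this
conditioning only in the direction $\bm a$.

\end{document}
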